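# Spectral Flow at Finite Velocity and the Action of Dislocations in Charge Density Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral flow correction to the action of a charge density wave (CDW) is derived, with error bounds, from the time-dependent electron equation in the field of a slowly moving dislocation. It is the action of one carrier per chain and spin, which remains bound to the strain field of the dislocation far outside the core. In zero field this carrier is released with a Gaussian momentum distribution, whose variance is cubic in the dislocation velocity and independent of the core profile.

PACS numbers: 71.45.Lr, 61.72.Lk

A sliding CDW exchanges charge with normal contacts through the motion of dislocations [1], whose nucleation has been studied in both the thermal and the quantum regime [2]. Hayashi [3] observed that the hydrodynamic action loses gauge invariance when a dislocation moves, and traced this to a level that crosses the gap in the core. He repaired the action with one of two terms, according to whether the quasiparticles are assumed to be slow (dirty limit) or fast (clean limit), and he estimated the energy involved. The later two-fluid theory of Brazovskii and Kirova [4] conserves charge by keeping the carriers explicitly, as a diffusing fluid near local equilibrium. The static level crossing is well understood [5]. None of these works determines the state in which a moving dislocation leaves the carrier, although this state fixes the correction to the action.

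In this Letter we determine that state for the chain Hamiltonian of Ref. [3]. We first show that a slow dislocation adds one electron and leaves the rest of the Fermi sea unexcited. We then obtain the wave function of this electron, including its phase, for a general class of cores, applied potentials and phase deformations. The phase gives a single correction term that replaces those of Ref. [3]. Finally we discuss the consequences for clean chains, applied fields and finite temperature.

We begin with charge conservation. We set $\hbar=v_F=\Delta_0=1$, so that the unit of length is $\xi_0=\hbar v_F/\Delta_0$. We absorb the electron charge into the potentials and omit spin. The chains run along $x$, and the transverse coordinate is divided by the anisotropy parameter $\gamma_y$. A straight dislocation climbing at speed $v$ is at the signed distance

$$y=\epsilon t,\qquad \epsilon=v/(\gamma_yv_F),$$

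from a given chain. The condensate density $\rho_c=\partial_x\theta/2\pi$ and current $j_c=-\partial_t\theta/2\pi$ on that chain obey

$$\partial_t\rho_c+\partial_xj_c=-\delta(x)\delta(t).\tag{1}$$

Any unit charge that starts at $x=t=0$ cancels the right side. The dirty-limit term of Ref. [3] leaves this charge at $x=0$, and the clean-limit term sends it instantly to infinity. Gauge invariance cannot choose between such paths.

The choice is made by the equation $i\partial_t\psi=H(\epsilon t)\psi$, with $p=-i\partial_x$, $r^2=x^2+y^2$ and

$$H(y)=\sigma_3p+\Delta_1\sigma_1-\Delta_2\sigma_2+\varphi,\qquad \Delta\equiv\Delta_1+i\Delta_2=F(r)e^{i\theta},\tag{2}$$

$$\theta=\arg(x+iy)+\Theta(X,s),\quad \varphi=\epsilon^2\Phi_0(X,s),\quad X=\epsilon^2x,\quad s=\epsilon^2y.\tag{3}$$

We assume that $\Delta$ is smooth, that $0<F\le1$ for $r>0$, and that $|\partial_r^n(F-1)|\le Cr^{-2-n}$ for $r\ge1$ and $n\le2$. Examples are $F=\tanh r$ and $F=r/\sqrt{1+r^2}$.

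The functions $\Theta$ and $\Phi_0$ are arbitrary, smooth and of compact support. They are scaled so as to compete with the strain of the dislocation at the distance $\epsilon^{-2}$, where the carrier turns out to be released. We call the dislocation *bare* if both vanish. Constants $C$ may depend on $F$, $\Theta$ and $\Phi_0$, but not on $\epsilon$ or $t$. We write $\langle y\rangle=\sqrt{1+y^2}$.

Consider first the spectrum for a bare dislocation. The continuum is $|E|\ge1$. Levels in the gap are simple, because the Wronskian of two solutions is constant. Since $\{H,\sigma_2\}=-2\Delta_2$ has a definite sign, zero is not an eigenvalue for $y\neq0$.

The spinor $\eta\propto\exp(-\int_0^x\Delta_1dx')$ with $\sigma_2\eta=-\eta$ satisfies $H\eta=\Delta_2\eta$. For $y>0$ and $M=\sup_x\Delta_2\le\min(1,Cy)$ it gives

$$\langle\eta,H(H-M)\eta\rangle=\langle\eta,\Delta_2(\Delta_2-M)\eta\rangle<0.\tag{4}$$

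Hence there is a lowest positive level $E(y)<M$. Because $\sigma_2H(y)\sigma_2=-H(-y)$, it continues through zero as an odd function of $y$. This *flowing level* rises across the gap and is isolated at every finite $y$.

Moreover $H^2\ge|\Delta|^2-|\partial_x\Delta|\ge1-C/|y|$ at large $|y|$. By this bound and compactness, there is a gap of width at least $2d>0$ immediately above $E(y)$ for all $y\le0$, and immediately below it for all $y\ge0$. These gaps survive $\Theta$ and $\varphi$, which amount to a potential of size $O(\epsilon^2)$ after the rotation $e^{i\Theta\sigma_3/2}$.

Let $P(y)$ project onto the states below the gap just described. This is the Fermi sea, and it loses one state at $y=0$. Let $\psi(t)$ be the solution that equals this state at $t=0$. If the chain is in its ground state in the remote past, its one-body density matrix is

$$D(t)=\lim_{t'\to-\infty}\mathcal U(t,t')P(\epsilon t')\,\mathcal U(t',t),$$

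where $\mathcal U$ is the propagator. Our results, for small $\epsilon$, are the following.

**(A)** For all $t>0$, in the Hilbert–Schmidt norm,

$$\big\|D-P-|\psi\rangle\langle\psi|\big\|_{\rm HS}\le C\epsilon.\tag{5}$$

The mean numbers of electrons and holes satisfy $N_e-N_h=1$ and $N_h\le C\epsilon^2$. For a bare dislocation this holds at every speed.

**(B)** Put $\Phi=\Phi_0+\frac12\partial_X\Theta$ and $W(X,s)=\Phi-s/[2(X^2+s^2)]$. Let $q(s)$ and $b(s)$ solve

$$q''=-\partial_XW(q,s),\qquad b''=-\partial_X^2W(q,s)\,b,\tag{6}$$

with $q=O(s^{5/2})$ and $b/b_0\to1$ as $s\to0^+$. Here

$$b_0(s)=\sqrt{\pi s}\,H_1^{(2)}(2/\sqrt s),\tag{7}$$

and $H^{(2)}_1$ is a Hankel function. With $Q(t)=\epsilon^{-2}q$ and $B(t)=\epsilon^{-3/2}b$, define

$$g=\pi^{-1/4}B^{-1/2}\exp i\Big[\frac{\dot B}{2B}(x-Q)^2+\dot Q(x-Q)+\int^t\mathcal L\,dt\Big],\tag{8}$$

$$\mathcal L=\tfrac12\dot Q^2-1-\tfrac12\partial_x\theta(Q,t)-\varphi(Q,t).\tag{9}$$

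Then, between $y_1=\epsilon^{-6/5}$ and $y_2=\epsilon^{-11/4}$,

$$\big\|\psi-e^{i\alpha}e^{i\theta\sigma_3/2}\,g\,|+\rangle\big\|\le C\epsilon^{1/5},\tag{10}$$

where $\sigma_1|+\rangle=|+\rangle$ and $\alpha$ is independent of $t$.

**(C)** The momentum has a limit $k$ as $t\to\infty$. As $\epsilon\to0$, the distribution of $[k-\epsilon q'(\infty)]/\epsilon^{3/2}$ in the state $\psi$ tends to a centered Gaussian of variance $|b'(\infty)|^2/2$. For a bare dislocation the mean of $k$ in this limiting law is zero, and its variance in ordinary units is

$$\langle k^2\rangle=\frac{1}{2\pi\xi_0^2}\Big(\frac{v}{\gamma_yv_F}\Big)^3.\tag{11}$$

The situation differs from adiabatic pair creation [6], where a level reaches the continuum at a finite time. Here the level never reaches it, but the gap above the level closes as $t\to\infty$. Purely harmonic wells with a vanishing frequency were solved in Ref. [7]. Our task is to reduce the full problem to such a well over a diverging time interval, and to control the sea as well.

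*Adiabatic identity* — We use the standard first-order correction to a spectral projector [8]. Let a circle or vertical line $\mathcal C$ separate the part of the spectrum of a Hamiltonian $K(y)$ that belongs to a projector $\Pi$. With $R=(K-z)^{-1}$, put

$$\Pi_1=-\frac1{2\pi}\int_{\mathcal C}R\,(\partial_yK)\,R^2\,dz.\tag{12}$$

Since $\partial_y\Pi=(2\pi i)^{-1}\int R(\partial_yK)R\,dz$ and $\int R^2dz=0$, we have $[K,\Pi_1]=i\partial_y\Pi$. For the evolution generated by $K$, the time derivative of $\mathcal U^\dagger(\Pi+\epsilon\Pi_1)\,\mathcal U$ is therefore $\epsilon^2\mathcal U^\dagger(\partial_y\Pi_1)\,\mathcal U$. In either the operator or the Hilbert–Schmidt norm,

$$\|\mathcal U\,\Pi(y')\,\mathcal U^\dagger-\Pi(y)\|\le\epsilon\Big[\|\Pi_1(y')\|+\|\Pi_1(y)\|+\int_{y'}^{y}\|\partial_y\Pi_1\|\,dy\Big].\tag{13}$$

*Fermi sea* — Apply Eq. (13) to $P$, separately for $y\le0$ and $y\ge0$, with a vertical line $z=a+i\nu$ in the gap. On this line $\|R\|\le C/\langle\nu\rangle$. Comparison with the resolvent of $\sigma_3p$ gives, for a matrix function $f(x)$,

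$$\|fR\|_{\rm HS}\le C\|f\|_{L^2}\langle\nu\rangle^{-1/2}.$$

From Eqs. (2) and (3),

$$\|\partial_yH\|_{L^2}\le C\langle y\rangle^{-1/2},\quad \|\partial_yH\|_{L^\infty}\le C\langle y\rangle^{-1},\quad \|\partial_y^2H\|_{L^2}\le C\langle y\rangle^{-3/2}.$$

The terms containing $\Theta$ and $\Phi_0$ obey these bounds because they are confined to $|x|,|y|\le C\epsilon^{-2}$. It follows that $\|\Pi_1\|_{\rm HS}\le C\langle y\rangle^{-1/2}$ and $\|\partial_y\Pi_1\|_{\rm HS}\le C\langle y\rangle^{-3/2}$.

The last bound is integrable. Thus the limit defining $D$ exists, and the right side of Eq. (13) is at most $C\epsilon$ on each half line. Since $P(0^-)=P(0^+)+|\psi(0)\rangle\langle\psi(0)|$, we obtain Eq. (5) and also $\|P\psi\|\le C\epsilon$. Hence $N_h=\|(P-D)P\|_{\rm HS}^2\le C\epsilon^2$.

For two projectors with a Hilbert–Schmidt difference, the quantity

$$N_e-N_h={\rm Tr}\,(1-P)D(1-P)-{\rm Tr}\,P(1-D)P$$

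is an integer, the index of the pair, and this index is additive [9]. It is continuous in $t\ne0$, vanishes as $t\to-\infty$, and jumps by one at $t=0$. For a bare dislocation no step required $\epsilon$ to be small. This proves (A).

*Classical path* — The function $b_0$ solves $b_0''=-b_0/s^3$ with ${\rm Im}(b_0^*b_0')=1$. As $s\to0$,

$$|b_0|\simeq s^{3/4},\qquad b_0'/b_0=is^{-3/2}[1+O(s^{1/2})].$$

Write $f=X/s^3-\partial_XW=-\partial_X\Phi+O(X^3/s^5)$. Then Eq. (6) becomes

$$q(s)=\int_0^s\mathcal G f(q,s')\,ds',\qquad b(s)=b_0(s)+\int_0^s\mathcal G\,\partial_Xf(q,s')\,b\,ds',$$

where $\mathcal G={\rm Im}[b_0(s)b_0^*(s')]=O((ss')^{3/4})$. Both $f$ and $\partial_Xf$ are bounded when $q=O(s^{5/2})$. The two equations are therefore contractions for small $s$, in the norms $\sup|q|s^{-5/2}$ and $\sup|b|s^{-3/4}$. Their unique solutions have $q'=O(s)$, and $b,b'$ equal $b_0,b_0'$ up to relative errors $O(s^{5/2})$. In particular ${\rm Im}(b^*b')=1$, so $g$ is normalized.

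For $s\ge1$ we have $|\partial_XW|\le Cs^{-2}$ and $|\partial_X^2W|\le Cs^{-3}$. Hence $q$ and $b$ grow at most linearly, and $q',b'$ approach limits with errors $O(1/s)$. In the original variables $|\dot Q|\le C\epsilon$ throughout, and

$$\begin{aligned}&|Q|\le C\epsilon^3y^{5/2},&&|B|\le Cy^{3/4},&&|\dot B|\le Cy^{-3/4}&&(s\le1),\\&|Q|\le Cy,&&|B|\le C\epsilon^{1/2}y,&&|\dot B|\le C\epsilon^{3/2}&&(s\ge1).\end{aligned}\tag{14}$$

*Local frame* — For $y\ge1$ we substitute

$$\psi=e^{i\theta\sigma_3/2}e^{-i\Lambda}\mathcal W\chi,\qquad \Lambda=\tfrac12\int_0^x\partial_t\theta\,dx',\qquad \mathcal W=e^{(i/2)\sigma_2\arctan p}.$$

The first factor is the chiral rotation used in Ref. [4]. The second removes the vector potential that this rotation generates. The third is the Foldy–Wouthuysen transformation [10]. The exact equation for $\chi$ is $i\partial_t\chi=G\chi$, with

$$G=E_p\sigma_1+\mathcal V+Z,\qquad E_p=\sqrt{1+p^2},\tag{15}$$

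$$\mathcal V=\tfrac12\partial_x\theta+\varphi=U-\frac1{2y}+\epsilon^2\Phi,\qquad U=\frac{x^2}{2yr^2},$$

$$Z=\mathcal W^\dagger[(F-1)\sigma_1-\partial_t\Lambda]\mathcal W+\mathcal W^\dagger[\mathcal V,\mathcal W].$$

Here $-\partial_t\Lambda=\epsilon^2U-\frac12\epsilon^4\int_0^X\partial_s^2\Theta\,dX'$. The potential $U$ is a well with frequency $\omega=y^{-3/2}$ at its bottom.

We need one commutator bound. Suppose that the $n$th derivative of $h(p)$ has an integrable Fourier transform. The $n$-fold commutator of $h(p)$ with $f(x)$ has the kernel $\check h(x-x')[f(x)-f(x')]^n$, up to sign, so its norm is at most $C\|f'\|_\infty^n$. This applies to $\mathcal W$ with $n=1$ and to $E_p$ with $n=2$. It yields

$$\|\partial_y^nZ\|\le Cy^{-n}(y^{-2}+\epsilon^2/y),\qquad n=0,1,2.\tag{16}$$

*Bound carrier* — We now follow the level up to $y_1$. On a fixed interval $0\le y\le y_0$ it is uniformly isolated, so Eq. (13) shows that $\psi$ follows its eigenvector with error $O(\epsilon)$. At $y_0$ the transformed eigenvector is within $O(\epsilon)$ of the lowest positive eigenvector of $G$. Indeed, $\partial_t\Lambda=O(\epsilon^2)$ and $|\Lambda|\le C\epsilon(1+|x|/y)$, while the bare eigenvector decays exponentially.

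For $y_0\le y\le y_1$ we drop a time-dependent constant from $G$ and use

$$K=K_0+\delta,\qquad K_0=E_p\sigma_1-1+U,\qquad \delta=Z+\epsilon^2\Phi.$$

Here $\|\partial_y^n\delta\|\le Cy^{-n}(y^{-2}+\epsilon^2)$. In particular $\|\delta\|\le\omega/10$ if $y_0$ is large and $\epsilon$ is small.

The block of $K_0$ with $\sigma_1=-1$ lies below $-3/2$. The other block is $h=E_p-1+U$. Since $0\le h\le(p^2+\omega^2x^2)/2$, its lowest level is at most $\omega/2$. The rest of its spectrum lies above $\omega$ for large $y$. To see this, set $x=y^{3/4}\zeta$ and $p=y^{-3/4}\kappa$, so that

$$\frac h\omega=\frac{\kappa^2}{1+\sqrt{1+\kappa^2y^{-3/2}}}+\frac{\zeta^2}{2(1+\zeta^2y^{-1/2})}.\tag{17}$$

If the claim failed along a sequence $y\to\infty$, there would be orthonormal pairs spanning planes on which $h/\omega\le1+o(1)$. By Eq. (17) these vectors would be uniformly concentrated in both $\zeta$ and $\kappa$, so a subsequence would converge in norm. Fatou's lemma would give $(\kappa^2+\zeta^2)/2\le1$ on the limiting plane. This is impossible, since the second oscillator level is $3/2$.

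Thus the circle $|z-\omega/4|=\omega/2$ encloses exactly one level of $K$, and $\|R\|\le C/\omega$ on it.

The operator norm of $\partial_yU$ is too large for use in Eq. (13), so we need a relative bound. Write $U=u^2$ with $u=x/(r\sqrt{2y})$, for which $|\partial_xu|\le\omega$. With $\mathcal T=E_p-1\ge0$, the commutator bound gives

$$\mathcal TU+U\mathcal T=2u\mathcal Tu+[u,[u,\mathcal T]]\ge-C\omega^2.$$

Hence $\|Uf\|^2\le\|hf\|^2+C\omega^2\|f\|^2$. In the lower block $\|Uf\|\le\|K_0f\|$, because $U\le1/2$. Therefore $\|UR\|\le C$ on the circle.

Since $|\partial_y^nU|\le CU/y^n$, we obtain $\|(\partial_y^nK)R\|\le Cy^{-n}$ for $n=1,2$. Equation (12) then gives

$$\|\Pi_1\|\le \frac{C}{\omega y}=Cy^{1/2},\qquad \|\partial_y\Pi_1\|\le Cy^{-1/2}.$$

So $\chi$ follows the eigenvector up to $y_1$, apart from a phase, with error $C\epsilon y_1^{1/2}=C\epsilon^{2/5}$.

Let $g_y\propto e^{-\omega x^2/2}|+\rangle$ be normalized. From $|U-\omega^2x^2/2|\le x^4/2y^5$ and $|\mathcal T-p^2/2|\le p^4/8$ we find

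$$\|(K-\omega/2)g_y\|\le C(y^{-2}+\epsilon^2).$$

Dividing by the gap shows that $g_{y_1}$ is within $C\epsilon^{1/5}$ of the eigenvector.

At $y_1$ the packet (8) has $\dot B/B=i\omega[1+O(\epsilon^{2/5})]$, $Q=O(1)$ and $\dot Q=O(\epsilon^{9/5})$, and its width is of order $\epsilon^{-9/10}$. It therefore agrees with $g_{y_1}$ to $O(\epsilon^{2/5})$, up to a phase. We conclude that $\chi=e^{i\alpha}g|+\rangle+O(\epsilon^{1/5})$ at $y_1$.

*Release* — Substitution shows that $g$ solves the Schrödinger equation with Hamiltonian $1+p^2/2+\mathcal V_2$, where $\mathcal V_2$ is the quadratic Taylor polynomial of $\mathcal V$ about $Q$. This is the construction of Heller and Hagedorn [11]. By Duhamel's formula, the additional error in $\chi$ is at most the time integral of the norm of the omitted terms acting on $g$.

We estimate these terms using Eqs. (14) and (16), together with

$$\|(x-Q)^ng\|\le C|B|^n,\quad \|(p-\dot Q)^ng\|\le C|\dot B|^n,\quad |\partial_x^3U|\le C\min(|x|y^{-5},y^{-4}).$$

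Up to constant factors, the results are as follows.

| Omitted term | Norm on $g$ | Integral $\int_{y_1}^{y_2}dy/\epsilon$ |
|---|---|---|
| $Z$ | $y^{-2}+\epsilon^2/y$ | $\epsilon^{1/5}$ |
| $E_p-1-p^2/2$ | $y^{-3}+\epsilon^4$ | $\epsilon^{1/4}$ |
| Taylor remainder of $U$, $s\le1$ | $y^{-2}+\epsilon^3y^{-1/4}$ | $\epsilon^{1/5}$ |
| Taylor remainder of $U$, $s\ge1$ | $\epsilon^{3/2}/y$ | $\epsilon^{1/2}\ln(1/\epsilon)$ |
| Taylor remainder of $\epsilon^2\Phi$ | $\epsilon^{7/2}$ while $s\le C$, then zero | $\epsilon^{1/2}$ |

Finally, $\|(\mathcal W-1)g\|\le C\|pg\|\le C\epsilon^{9/10}$ and $\|\Lambda g\|\le C\epsilon$. Both factors may therefore be dropped on returning to $\psi$. This proves (B).

Beyond $y_2$ the functions $\Theta$ and $\Phi_0$ vanish, and $\|[G,p]\|\le Cy^{-2}$. The change of the Heisenberg momentum after $y_2$ thus converges in norm, and it is bounded by $C/(\epsilon y_2)=C\epsilon^{7/4}$. This is negligible on the scale $\epsilon^{3/2}$. The momenta in the two frames differ by $O(1/y)$, so they have the same limit $k$.

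At $y_2$ the momentum distribution of $g$ is Gaussian, with mean $\epsilon q'(\infty)+O(\epsilon^{7/4})$ and variance $\epsilon^3[|b'(\infty)|^2/2+o(1)]$. For self-adjoint operators $\|e^{i\lambda A}-e^{i\lambda A'}\|\le|\lambda|\,\|A-A'\|$. The characteristic function of the scaled momentum therefore converges to the Gaussian one.

For a bare dislocation $q=0$ and $b=b_0$, and

$$b_0'(s)=\sqrt\pi\,s^{-1}H_2^{(2)}(2/\sqrt s)\longrightarrow i/\sqrt\pi\qquad(s\to\infty).$$

This gives Eq. (11) and completes the proof of (C).

We can now read off the correction to the action. By (A), the state of each chain is the instantaneous sea, whose contribution is the conventional action, with the single orbital $\psi$ added. By (B), the phase of this orbital is the action of a classical path. Restoring units, and the vector potential by gauge covariance, we obtain the real-time correction

$$\delta S=\sum_{\rm chains,\,spins}\int_{t_c}dt\,\Big[\frac{\Delta_0}{2v_F^2}\dot Q^2-\Delta_0-\frac{\hbar v_F}{2}\partial_x\theta-e\varphi+e\dot QA_x\Big].\tag{18}$$

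Here $t_c$ is the time at which the dislocation crosses the chain, and the strain term is cut off in the core. The fields are evaluated on the stationary path $Q(t)$ selected in Eq. (6), which starts at the core.

The gauge variation of $\delta S$ at $t_c$ cancels that due to Eq. (1). Setting $Q=0$ and dropping the strain term reproduces the dirty-limit and condensation-energy terms of Ref. [3]. The strain coupling is known from the two-fluid theory [4], and it is this coupling that determines the path. We distinguish three situations.

(1) In a *clean chain without a field*, the electron remains centered at $x=0$. It is released only at a scaled distance of order $\xi_0/\epsilon^2$ from the dislocation. By Eq. (11), its rms velocity is smaller than the scaled dislocation speed $v/\gamma_y$ by the factor $\sqrt{\epsilon/2\pi}$. The mean kinetic energy in the limiting distribution is $\Delta_0\epsilon^3/4\pi$. The correction therefore has the dirty-limit form even though there is no scattering.

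(2) In an *applied field*, Eq. (14) gives $|Q|/y\le Cs^{3/2}$, so the electron still stays on the climb plane while $s\ll1$. The largest restoring force of the strain well is $3\sqrt3\,\hbar v_F/16y^2$. A uniform field $E_x$ thus removes the well only when the scaled distance exceeds

$$y_E=\Big(\frac{3\sqrt3\,\hbar v_F}{16\,|eE_x|}\Big)^{1/2}.\tag{19}$$

This is about $0.6\,\mu$m for $\hbar v_F=1$ eV Å and $E_x=1$ V/cm. The clean-limit term of Ref. [3] assumes that the field carries the quasiparticle away at once, and it is the basis for the prediction there that nucleation is suppressed in clean samples. That assumption fails in the range of fields covered by Eq. (3).

(3) At *finite temperature*, additivity of the index shows that $N_e-N_h$ still rises by exactly one per spin, whichever quasiparticles are present initially. The condensate fraction that multiplies this number in Ref. [3] therefore does not originate in the core. This agrees with Ref. [4], where it arises from the response of thermal carriers to strain.

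The energy exchanged can also be found. For a bare dislocation, the relation $\sigma_2H(y)\sigma_2=-H(-y)$ implies $\psi(-t)=-\sigma_2\psi(t)$. By (A) and (C), the orbital comes from the very top of the valence band. Suppose that the chain is in equilibrium in the remote past, with Fermi function $n_F$. The occupation of the orbital is conserved, and it tends to $n_F(-\Delta_0)$ as $\epsilon\to0$. With this probability the dislocation emits an electron, and otherwise it absorbs a hole. The mean excitation energy of the orbital changes by

$$\Delta_0[2n_F(-\Delta_0)-1]=\Delta_0\tanh\frac{\Delta_0+\mu}{2k_BT},\tag{20}$$

where $\mu$ is the chemical potential. This replaces the estimate $\pm\Delta_0$ of Ref. [3]. Scattering of the other thermal carriers is a separate contribution, which we have not computed.

As in the microscopic calculation of Ref. [3], the order parameter here is prescribed, and interchain hopping and interactions between carriers are neglected. In a Peierls crystal the emitted electrons act back on the order parameter and can self-trap [12]. This effect need not be small, and Eq. (11) does not include it. We have also not recomputed nucleation rates, which require dislocation loops in imaginary time.

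We add a remark on the field-theoretical analogy drawn in Ref. [3]. Equation (2) also describes a fermion in $1+1$ dimensions coupled to a space-time vortex of a complex scalar field. The usual level-crossing argument [13] counts the fermions that such a configuration produces. For a slow global vortex, (C) gives their spectrum as well, and shows that it is set by the long-range phase field rather than by the core.

In conclusion, we have solved the spectral flow of a slowly moving dislocation as a time-dependent problem. It produces one carrier per chain and spin in an explicit Gaussian state. The world line of this carrier supplies the term that makes the CDW action gauge invariant, with no assumption about the quasiparticle velocity.

---

[1] L. P. Gor'kov, JETP Lett. **38**, 87 (1983); N. P. Ong and K. Maki, Phys. Rev. B **32**, 6582 (1985).

[2] S. Ramakrishna, M. P. Maher, V. Ambegaokar and U. Eckern, Phys. Rev. Lett. **68**, 2066 (1992); J.-M. Duan, Phys. Rev. B **48**, 4860 (1993); H. Miyake and H. Matsukawa, arXiv:cond-mat/9810133.

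[3] M. Hayashi, arXiv:cond-mat/9801094.

[4] S. Brazovskii and N. Kirova, arXiv:1807.05512; arXiv:2103.01107.

[5] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976); A. Drouot, arXiv:1810.10603; D. Gontier, arXiv:1908.01377.

[6] P. Pickl and D. Dürr, arXiv:0704.2133. For levels that touch or cross a threshold, see also D. Sokolovski and M. Pons, arXiv:1506.04019, and H. D. Cornean, A. Jensen, H. K. Knörr and G. Nenciu, arXiv:1612.02354.

[7] A. Galtbayar, A. Jensen and K. Yajima, arXiv:2001.07085; V. V. Dodonov and A. V. Dodonov, arXiv:2303.08299.

[8] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[9] J. Avron, R. Seiler and B. Simon, J. Funct. Anal. **120**, 220 (1994). The identification of the created charge with an index is standard in external-field theory.

[10] L. L. Foldy and S. A. Wouthuysen, Phys. Rev. **78**, 29 (1950).

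[11] E. J. Heller, J. Chem. Phys. **62**, 1544 (1975); G. A. Hagedorn, Commun. Math. Phys. **71**, 77 (1980).

[12] S. Brazovskii and S. Matveenko, J. Phys. I (France) **1**, 269 (1991).

[13] N. H. Christ, Phys. Rev. D **21**, 1591 (1980).
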